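\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimp}{dim_p}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\por}{por}
\DeclareMathOperator{\dimloc}{\overline{dim}_{loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L^d}

\begin{document}

\title[Dimension bound for mean porous measures]
{A short proof of the packing dimension bound for mean porous measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mean porosity, packing dimension, Radon measures}
\subjclass[2020]{28A75, 28A80}

\begin{abstract}
We give a short, self-contained proof of the theorem of Beliaev,
J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Smirnov and Suomala
that a mean $(\alpha,p)$-porous Radon measure on $\R^d$ has packing dimension
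at most $d-p+C/\log\frac1{1-2\alpha}$. The proof moves Lebesgue measure from
the holes to their rims, one scale at a time. It needs no entropy, martingales
or dyadic cubes, and it shows that one may take $C=p\log(36d)$, which has the
right order in $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A subset of $\R^d$ that has nearly maximal holes around each of its points is
squeezed against the boundary of a union of balls, so one expects its dimension
to be at most about $d-1$. Mattila \cite{Ma} confirmed this for Hausdorff
dimension, and Salli \cite{Sa} found the sharp rate and treated packing
dimension. Sets with holes at only a proportion of the scales are called mean
porous. Their dimension was estimated by Koskela and Rohde \cite{KR} for small
holes and by Beliaev and Smirnov \cite{BS} for large ones.

For a measure, a hole is a ball of small relative mass. This notion is due to
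Eckmann, J\"arvenp\"a\"a and J\"arvenp\"a\"a \cite{EJJ}, and its mean version
to \cite{BS} (the definitions are in Section \ref{definitions}). Beliaev,
J\"arvenp\"a\"a, J\"arvenp\"a\"a, K\"aenm\"aki, Rajala, Smirnov and Suomala
\cite[Theorem 3.1]{B7} proved that every mean $(\alpha,p)$-porous Radon measure
$\mu$ on $\R^d$ satisfies
\begin{equation}\label{eq:known}
\dimp\mu\le d-p+\frac{C(d)}{\log\frac1{1-2\alpha}}.
\end{equation}
They also showed that such a measure may vanish on all mean porous sets, so
\eqref{eq:known} cannot be obtained by passing to a mean porous set of positive
measure. Their proof estimates weighted sums over dyadic cubes by an induction
in which boundary and interior subcubes are handled separately.

The simplest proof of \eqref{eq:known} known to us is that of Sahlsten,
Shmerkin and Suomala \cite{SSS}, which builds on Shmerkin's work \cite{Sh1} on
small holes. It combines local entropy averages, and thus the law of large
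numbers for martingale differences, with a random translation of the dyadic
grid, an estimate for the frequency of doubling scales and a geometric bound
for the entropy at porous scales. It also covers holes in several orthogonal
directions, which we do not consider. For an approach to porosity through the
scenery flow see \cite{KSS}, and for a survey see \cite{Sh2}.

The purpose of this note is to prove \eqref{eq:known} using only the scaling of
Lebesgue measure and the Borel--Cantelli lemma. We start from a constant
density and, at each scale, move half of the mass lying in the holes to a thin
rim around them. Near a porous point, either the density grows by a large
factor or the $\mu$-measure of the ball drops sharply. A single quotient
records both effects, and its growth gives the theorem. Since the mass is moved
within cells determined by the holes themselves, no hole has to be fitted into
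a grid. The argument also puts a factor $p$ in front of the last term of
\eqref{eq:known}. This factor appears in the lower bound of
\cite[Example 3.9]{B7}, but not in the upper bounds of \cite{B7,SSS}.

Several ingredients have earlier sources. That porous points lie near the
boundary of the union of the holes is the basic geometric fact of the subject;
see \cite{Sa} and \cite[Lemma 3.5]{B7}. Doubling is used in \cite{EJJ} to turn
holes of a measure into holes of a set. Our heavy points are modelled on the
local homogeneity of K\"aenm\"aki, Rajala and Suomala \cite{KRS} and on the
doubling scales of \cite{SSS}. Shrinking nearest point cells towards their
centres is the classical way to prove Kneser's inequality \cite{Kn} for the
volumes of parallel sets. The contribution here is the redistribution in Lemma
\ref{lemma:key}, which replaces the multiscale machinery of the earlier proofs.

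Section \ref{definitions} fixes the terminology, and Section \ref{mainsection}
contains the theorem and its proof.

\section{Basic concepts}\label{definitions}

We write $B(x,r)$ for the closed ball and $\Leb$ for Lebesgue measure.
Integrals are taken with respect to $\Leb$. Throughout, $\mu$ is a Radon
measure on $\R^d$ with support $\spt\mu$. We regard it as an outer measure, so
exceptional sets need not be measurable.

For $x\in\R^d$ and $r,\varepsilon>0$, let $\por(\mu,x,r,\varepsilon)$ be the
supremum of those $a\ge0$ for which some $z\in\R^d$ satisfies
\[
B(z,ar)\subset B(x,r)\quad\text{and}\quad
\mu(B(z,ar))\le\varepsilon\mu(B(x,r)).
\]
The measure $\mu$ is mean $(\alpha,p)$-porous at $x$ if
\begin{equation}\label{eq:meanporous}
\liminf_{n\to\infty}\frac1n\,
\#\{1\le j\le n\,:\,\por(\mu,x,2^{-j},\varepsilon)\ge\alpha\}\ge p
\end{equation}
for every $\varepsilon>0$. The left side is nondecreasing in $\varepsilon$, so
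this is equivalent to the definition in \cite{B7}, where one lets
$\varepsilon\to0$. The measure is mean $(\alpha,p)$-porous if it is so at all
points of a set of positive measure.

The upper local dimension of $\mu$ at $x\in\spt\mu$ is
\[
\dimloc\mu(x)=\limsup_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}
=\limsup_{n\to\infty}\frac{\log\mu(B(x,2^{-n}))}{\log2^{-n}},
\]
and the packing dimension $\dimp\mu$ is the $\mu$-essential infimum of this
function.

Finally, a set is $\varrho$-separated if its points are at mutual distances
greater than $\varrho$. Such a set has finitely many points in every ball.
Every $A\subset\R^d$ has a maximal $\varrho$-separated subset, and the balls of
radius $\varrho$ centred at the points of this subset cover $A$.

\section{The dimension estimate for large mean porosity}\label{mainsection}

We prove the following pointwise form of \eqref{eq:known}. The quotient is read
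as $\infty$ for $\alpha=0$ and as $0$ for $\alpha=\frac12$.

\begin{theorem}\label{thm:main}
Let $0\le\alpha\le\frac12$ and $0<p\le1$, and let $\mu$ be a Radon measure on
$\R^d$. At $\mu$-almost every point $x$ at which $\mu$ is mean
$(\alpha,p)$-porous,
\[
\dimloc\mu(x)\le d-p+p\,\frac{\log(36d)}{\log\frac1{1-2\alpha}}.
\]
In particular, if $\mu$ is mean $(\alpha,p)$-porous, then \eqref{eq:known}
holds with $C(d)=\log(36d)$.
\end{theorem}

The proof rests on three lemmas. The first is a standard comparison: near a
typical point, a density of bounded total mass cannot be much larger than the
average density of $\mu$.

\begin{lemma}\label{lemma:comparison}
Let $f_1,f_2,\ldots\colon\R^d\to[0,\infty)$ be Borel functions with
$\sup_j\int f_j<\infty$. Then for $\mu$-almost every $x$ and all sufficiently
large $j$,
\begin{equation}\label{eq:comparison}
\inf_{B(x,2^{1-j})}f_j\le j^2\,2^{jd}\,\mu(B(x,2^{1-j})).
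\end{equation}
In particular, $\dimloc\mu(x)\le d$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
Let $A_j$ be the set where \eqref{eq:comparison} fails, and let $S$ be a
maximal $2^{1-j}$-separated subset of $A_j$. The balls $B(x,2^{-j})$, $x\in S$,
are disjoint and have volume $v2^{-jd}$, where $v=\Leb(B(0,1))$. Hence
\[
\mu(A_j)\le\sum_{x\in S}\mu(B(x,2^{1-j}))
\le\frac1{vj^2}\sum_{x\in S}\int_{B(x,2^{-j})}f_j\le\frac1{vj^2}\int f_j,
\]
and the Borel--Cantelli lemma applies. For the last claim, take every $f_j$ to
be the indicator function of $B(0,R)$ and let $R\to\infty$.
\end{proof}

For the next two lemmas, fix $0<\delta<\frac1{36d}$ and $0<\tau<1$, and put
\begin{equation}\label{eq:constants}
M=\frac1{36d\delta}>1,\qquad\varepsilon=(2M)^{-1/\tau}.
\end{equation}
Given $r>0$, we call a point $x\in\R^d$
\begin{align*}
&\text{$r$-\emph{porous} if}&&\por(\mu,x,r,\varepsilon)>\tfrac12-\delta,\\
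&\text{$r$-\emph{heavy} if}&&\mu(B(x,2\delta r))>\varepsilon\mu(B(x,2r)).
\end{align*}
The second lemma says that heavy points cannot lie deep inside the holes.

\begin{lemma}\label{lemma:holes}
For every $r>0$ there is a $\delta r$-separated set $Z\subset\R^d$ such that
\begin{enumerate}
\item if $x$ is $r$-porous, then $|x-z|\le(\frac12+2\delta)r$ for some
$z\in Z$;
\item if $y$ is $r$-heavy, then $|y-z|>(\frac12-3\delta)r$ for all $z\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $r$-porous $x$, choose a ball $B(z_x,(\frac12-\delta)r)\subset B(x,r)$
of measure at most $\varepsilon\mu(B(x,r))$. Let $Z$ be a maximal
$\delta r$-separated subset of the set of all centres $z_x$. Since
$|x-z_x|\le(\frac12+\delta)r$, we have (1). If $|y-z_x|\le(\frac12-3\delta)r$,
then
\[
B(y,2\delta r)\subset B(z_x,(\tfrac12-\delta)r)\subset B(x,r)\subset B(y,2r).
\]
Thus $\mu(B(y,2\delta r))\le\varepsilon\mu(B(y,2r))$, which proves (2).
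\end{proof}

We come to the main step. For $f\colon\R^d\to[0,\infty)$, $x\in\spt\mu$ and
$r>0$, define
\[
\Phi(f,x,r)=\frac{\inf_{B(x,r)}f}{\mu(B(x,r))^\tau}.
\]

\begin{lemma}\label{lemma:key}
Let $r>0$ and let $f\colon\R^d\to[0,\infty)$ be an integrable Borel function.
There is a Borel function $g\colon\R^d\to[0,\infty)$ with $\int g=\int f$ such
that for all $x\in\spt\mu$,
\[
\Phi(g,x,2\delta r)\ge
\begin{cases}
M\,\Phi(f,x,2r)&\text{if $x$ is $r$-porous},\\
\Phi(f,x,2r)&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Take $Z$ from Lemma \ref{lemma:holes} and let
$U=\bigcup_{z\in Z}B(z,(\frac12+4\delta)r)$. Partition $U$ into cells $V_z$,
$z\in Z$, by assigning each point to the nearest point of $Z$, with ties broken
by a fixed enumeration of $Z$. The cell $V_z$ is the intersection of
$B(z,(\frac12+4\delta)r)$ with countably many open or closed half-spaces. So it
is a convex Borel set, and it contains $B(z,\delta r/2)$.

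Put $\lambda=1-18\delta$. By convexity, the shrunken cell
$V_z'=z+\lambda(V_z-z)$ lies in $V_z$. Hence the rim $R_z=V_z\setminus V_z'$
satisfies
\begin{equation}\label{eq:rim}
0<\frac{\Leb(R_z)}{\Leb(V_z)}=1-\lambda^d\le18d\delta=\frac1{2M}.
\end{equation}
Also, since $\lambda(\frac12+4\delta)\le\frac12-5\delta$,
\begin{equation}\label{eq:core}
V_z'\subset B(z,(\tfrac12-5\delta)r).
\end{equation}
We move half of the mass of each cell to its rim. That is, we set $g=f$ outside
$U$ and
\[
g=\frac f2+\frac{\mathbf 1_{R_z}}{2\Leb(R_z)}\int_{V_z}f\qquad\text{on }V_z.
\]
Then $\int g=\int f$ and $g\ge f/2$. Fix $x\in\spt\mu$ and write
$m=\inf_{B(x,2r)}f$.

If $x$ is not $r$-heavy, then \eqref{eq:constants} gives
\[
\Phi(g,x,2\delta r)\ge\frac{m/2}{\varepsilon^\tau\mu(B(x,2r))^\tau}
=M\,\Phi(f,x,2r),
\]
which suffices whether or not $x$ is $r$-porous.

Suppose that $x$ is $r$-heavy, and let $y\in B(x,2\delta r)$. If $y\notin U$,
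then $g(y)=f(y)\ge m$. If $y\in V_z$, then $|y-z|>(\frac12-5\delta)r$ by Lemma
\ref{lemma:holes}(2), so $y\in R_z$ by \eqref{eq:core}. Moreover,
$V_z\subset B(y,(1+8\delta)r)\subset B(x,2r)$, so $f\ge m$ on $V_z$, and
\eqref{eq:rim} yields $g(y)\ge Mm$. Thus $g\ge m$ on $B(x,2\delta r)$. If $x$
is also $r$-porous, then $B(x,2\delta r)\subset U$ by Lemma
\ref{lemma:holes}(1), and so $g\ge Mm$ on this ball. As
$\mu(B(x,2\delta r))\le\mu(B(x,2r))$, the claim follows.
\end{proof}

It remains to iterate Lemma \ref{lemma:key}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $1-2\alpha\ge\frac1{36d}$, the asserted bound is at least $d$, and Lemma
\ref{lemma:comparison} applies. The case $\alpha=\frac12$ follows from the
others by letting $\alpha\uparrow\frac12$ along a sequence. So assume that
$0<1-2\alpha<\frac1{36d}$. Choose the integer $k$ with
$2^{-k}\le1-2\alpha<2^{1-k}$ and put $\delta=2^{-k}$. Then
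$\delta<\frac1{36d}$ and $\alpha>\frac12-\delta$. Fix $0<\tau<1$ and
$R\in\mathbb N$, and let $M$ and $\varepsilon$ be as in \eqref{eq:constants}.

Let $f_1=\dots=f_k$ be the indicator function of $B(0,R+1)$. For $j\ge1$, let
$f_{j+k}$ be the function $g$ given by Lemma \ref{lemma:key} for $f=f_j$ and
$r=2^{-j}$. All the functions $f_j$ have the same integral. Hence, by Lemma
\ref{lemma:comparison}, $\mu$-almost every $x\in B(0,R)$ belongs to $\spt\mu$
and satisfies \eqref{eq:comparison} for all large $j$. Fix such an $x$ and
write
\[
u_j=\Phi(f_j,x,2^{1-j}),\qquad
P(n)=\#\{1\le j\le n\,:\,x\text{ is $2^{-j}$-porous}\}.
\]
We have $u_1,\dots,u_k>0$. By Lemma \ref{lemma:key}, $u_{j+k}\ge u_j$ for all
$j$, and $u_{j+k}\ge Mu_j$ if $x$ is $2^{-j}$-porous. Multiplying these
inequalities over $j=1,\dots,n$, cancelling and then using
\eqref{eq:comparison}, we obtain for all large $n$
\begin{align*}
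M^{P(n)}u_1\cdots u_k&\le u_{n+1}\cdots u_{n+k}\\
&\le\Bigl((n+k)^2\,2^{(n+k)d}\,\mu(B(x,2^{-n}))^{1-\tau}\Bigr)^k.
\end{align*}
Taking logarithms and dividing by $kn\log2$ gives, as $n\to\infty$,
\begin{equation}\label{eq:final}
(1-\tau)\,\frac{\log\mu(B(x,2^{-n}))}{\log2^{-n}}
\le d-\frac{P(n)}n\cdot\frac{\log M}{k\log2}+o(1).
\end{equation}
By the choice of $k$,
\[
\frac{\log M}{k\log2}=1-\frac{\log(36d)}{k\log2}
\ge1-\frac{\log(36d)}{\log\frac1{1-2\alpha}}>0.
\]
If $\mu$ is mean $(\alpha,p)$-porous at $x$, then
$\liminf_{n\to\infty}P(n)/n\ge p$ by \eqref{eq:meanporous}, because
$\alpha>\frac12-\delta$. Therefore
\[
(1-\tau)\dimloc\mu(x)\le d-p+p\,\frac{\log(36d)}{\log\frac1{1-2\alpha}}.
\]
Letting $\tau\downarrow0$ and $R\to\infty$ along sequences proves the pointwise
bound. If $\mu$ is mean $(\alpha,p)$-porous, this bound holds on a set of
positive measure, and so it holds for $\dimp\mu$.
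\end{proof}

\begin{remark}
Inequality \eqref{eq:final} holds almost everywhere without any porosity
assumption. If \eqref{eq:meanporous} is assumed only with $\limsup$ in place of
$\liminf$, it gives the bound of Theorem \ref{thm:main} for the lower local
dimension. Without the factor $p$ in the last term, this variant is due to
\cite{SSS}.
\end{remark}

\begin{remark}
For rational $p\in(0,1)$ and a sequence of values $\alpha\to\frac12$,
\cite[Example 3.9]{B7} provides mean $(\alpha,p)$-porous subsets of $\R$ of
Hausdorff dimension at least
\[
1-p+p\,\frac{\frac12\log2}{\log\frac1{1-2\alpha}}.
\]
By Frostman's lemma they carry mean $(\alpha,p)$-porous measures whose packing
dimension is at least this value minus an arbitrarily small amount. Thus the
last term in Theorem \ref{thm:main} has the right order in both $\alpha$ and
$p$; see also \cite[Section 4.1]{Sh2}. We have not tried to optimize the
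constant $36$.
\end{remark}

\end{document}
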